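\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Zmod}[1]{\Z/{#1}\Z}
\newcommand{\br}[1]{\left(#1\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Normal covering numbers for linear groups]{Normal covering numbers for
linear groups and coprime-sum-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

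\begin{abstract}
Let $\SL_n(q)\le G\le\GL_n(q)$, and let $\gamma(G)$ be the least number of
conjugacy classes of proper subgroups that cover $G$. Britnell and Mar\'oti
computed $\gamma(G)$ when $n$ has at most two prime divisors, and in two further
families. We compute it for every sufficiently large even $n$ and every $q$:
unless $n$ is a power of $2$, it equals $\frac n4(1-\frac1p)+2$, where $p$ is
the least odd prime divisor of $n$. We also find the exact value for many odd
$n$, including all large $n$ with three prime divisors, and the asymptotic value
when $n$ has no small prime divisor. The proofs rest on an exact reduction to a
problem about partitions, and on sharp bounds for coprime-sum-free sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite noncyclic group. A family of proper subgroups is a
\emph{normal covering} of $G$ if each element of $G$ is conjugate to an element
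of one of them. The least size of such a family is the \emph{normal covering
number} $\gamma(G)$. It is at least $2$, by a theorem of Jordan, and the simple
groups for which it equals $2$ are known \cite{BSW}. The invariant has an
arithmetic meaning. If an integer polynomial with Galois group $G$ has a root
modulo every integer but no rational root, then it has at least $\gamma(G)$
irreducible factors (see \cite{BB}).

Most work on $\gamma(G)$ concerns symmetric and alternating groups, starting with
Bubboloni and Praeger \cite{BP}. Bubboloni, Praeger, and Spiga \cite{BPS14}
conjectured that, apart from some special degrees, $\gamma(S_n)$ is equal to
\begin{equation}\label{eq:formula}
  \frac n2\br{1-\frac1{p_1}}\br{1-\frac1{p_2}}+2,
\end{equation}
where $p_1<p_2$ are the two least prime divisors of $n$. This turned out to be
false in general \cite{BPS19}. Eberhard and Mellon \cite{EM} then observed that
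the cycle lengths left out of a covering of $S_n$ or $A_n$ are subject to a
sum-free or cube-free condition, and they used this to determine several of the
extreme limits of $\gamma(S_n)/n$ and $\gamma(A_n)/n$.

This paper is about linear groups. Throughout, $q$ is a prime power, $n\ge3$, and
\[
  \SL_n(q)\le G\le\GL_n(q).
\]
The problem of computing $\gamma(G)$ for these groups goes back to Britnell and
Mar\'oti \cite{BM}. They proved that $n/\pi^2<\gamma(G)\le(n+1)/2$ and that
\eqref{eq:formula} is an upper bound. They found the exact value when $n$ has at
most two prime divisors, and when $n$ is $6$ or $10$ times a prime. We know of no
other exact values for large $n$. The dimensions they treat have density zero.

Using the idea of Eberhard and Mellon, we solve the problem in all large even
dimensions and in many odd ones. Since prime powers are dealt with in \cite{BM},
we leave them out of the statement.

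\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ for which the following holds. Let
$n\ge n_0$ have prime divisors $p_1<\dots<p_t$, where $t\ge2$. Suppose that $n$
is even, or that
\begin{equation}\label{eq:condition}
  \sum_{i\ge3}\frac1{p_i-1}\le\frac1{p_2-1}.
\end{equation}
Then, for all $q$ and $G$,
\[
  \gamma(G)=\gamma(G/Z(G))=\frac n2\br{1-\frac1{p_1}}\br{1-\frac1{p_2}}+2.
\]
\end{theorem}

In particular the theorem applies to the simple groups $\PSL_n(q)$. Condition
\eqref{eq:condition} holds whenever $t\le3$.

We do not have an exact formula for the remaining odd $n$, so in this respect the
problem is still open. We do show that \eqref{eq:formula} cannot be the answer
for all of them. It fails for certain multiples of $9$
(Proposition~\ref{prop:nine}), and a different formula takes over when $n$ has
many prime divisors, all of them large. Here $\phi$ is Euler's function.

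\begin{theorem}\label{thm:rough}
As the least prime divisor of $n$ tends to infinity we have, uniformly in $q$
and $G$,
\[
  \gamma(G)=\frac n3+\frac{\phi(n)}6+o(n).
\]
\end{theorem}

Let us explain how the proofs are organized. Say that an integer $k$
\emph{splits} a partition $\lambda$ of $n$ if $k$ is the sum of some of the parts
of $\lambda$. Say that a prime $r$ \emph{divides} $\lambda$ if it divides every
part. A \emph{covering pair} $(K,R)$ consists of a set
$K\subset\{1,\dots,\lfloor n/2\rfloor\}$ and a set $R$ of prime divisors of $n$
such that every partition of $n$ is split by an element of $K$ or is divisible by
an element of $R$. Let $c(n)$ be the least value of $|K|+|R|$ over all covering
pairs. Our first step removes the group theory with no error term, whatever the
factorization of $n$.

\begin{theorem}\label{thm:reduction}
If $n$ is larger than an absolute constant, then
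$\gamma(G)=\gamma(G/Z(G))=c(n)$ for all $q$ and $G$.
\end{theorem}

Following \cite{EM}, call $X\subset\Zmod n$ \emph{coprime-sum-free} if
$\gcd(x,y,n)>1$ whenever $x,y,x+y\in X$. By considering partitions with at most
three parts, we will see that the complement of $\pm K$ has this property.
Eberhard and Mellon proved that such a set has at most $2n/3$ elements, which is
sharp when $6\mid n$. The second step is to find the sharp bound for every
even~$n$. For a power of $2$ it is $n/2$, and otherwise it is as follows.

\begin{theorem}\label{thm:additive}
Let $n$ be even and have least odd prime divisor $p$. Then the largest
coprime-sum-free subset of $\Zmod n$ has $\frac n2(1+\frac1p)$ elements.
\end{theorem}

As a by-product, this answers \cite[Problem~1.2]{EM} for even $n$.

The additive approach is needed here. The lower bounds of \cite{BM} come from
sets of conjugacy classes any two of which generate $G$ invariably. We show in
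Proposition~\ref{prop:kappa} that for even $n$ the largest such set can be
smaller than $\gamma(G)$ by a factor approaching $2$.

\section{Upper bounds}

The coverings in this section are those of Britnell and Mar\'oti \cite{BM},
except for the one in Proposition~\ref{prop:nine}. We give the short proofs
because the lower bounds refer back to them.

The \emph{type} of a monic polynomial of degree $n$ over $\F_q$ is the partition
of $n$ given by the degrees of its irreducible factors, counted with
multiplicity. The type of a matrix is that of its characteristic polynomial.
Write $P_k$ for the stabilizer in $\GL_n(q)$ of a $k$-dimensional subspace. For a
prime $r\mid n$, write $F_r$ for the subgroup $\GL_{n/r}(q^r)$.

\begin{lemma}\label{lem:types}
Let $g\in\GL_n(q)$ have type $\lambda$.
\begin{enumerate}
\item The element $g$ lies in a conjugate of $P_k$ if and only if $k$ splits
$\lambda$.
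\item If $r$ divides $\lambda$, then $g$ lies in a conjugate of $F_r$. The
converse holds if $g$ is conjugate to a companion matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
The natural module is a direct sum of modules $\F_q[x]/(h^e)$ with $h$
irreducible. So the characteristic polynomials of $g$ on its invariant subspaces
are exactly the monic divisors of the characteristic polynomial of $g$. This
proves (1).

The algebra $\F_q[g]$ is a product of local algebras, and the degrees of their
residue fields are the parts of $\lambda$. By Hensel's lemma, it has a unital
subalgebra isomorphic to $\F_{q^r}$ if and only if $r$ divides $\lambda$. In that
case $g$ is $\F_{q^r}$-linear. For the converse, recall that the centralizer
algebra of a companion matrix $g$ is $\F_q[g]$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\gamma(G)\le\gamma(G/Z(G))\le c(n)$.
\end{proposition}

\begin{proof}
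Let $(K,R)$ be a covering pair. The subgroups $P_k\cap G$ $(k\in K)$ and
$F_r\cap G$ $(r\in R)$ are proper and contain $Z(G)$. The determinant maps $P_k$
and $F_r$ onto $\F_q^\times$, so their conjugates under $\GL_n(q)$ are already
conjugates under $\SL_n(q)$. Lemma~\ref{lem:types} therefore gives a normal
covering of $G/Z(G)$. Any normal covering of $G/Z(G)$ lifts to one of $G$.
\end{proof}

Let $\omega(n)$ be the number of prime divisors of $n$.

\begin{proposition}[Britnell--Mar\'oti]\label{prop:BM}
For all $n$ we have $c(n)\le n/3+\phi(n)/6+O(\sqrt n)$. If $n$ is not a prime
power, then $c(n)$ is at most \eqref{eq:formula}.
\end{proposition}

\begin{proof}
For the first bound, let $R$ contain all the prime divisors of $n$, and let
\[
  K=\{k\le n/2 : k\le n/3\text{ or }\gcd(k,n)=1\}.
\]
A partition with at least three parts has a part of size at most $n/3$. A
partition with at most two parts either is divisible by a prime or has its parts
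coprime to $n$. So $(K,R)$ is a covering pair. By inclusion--exclusion,
$|K|=n/3+\phi(n)/6+O(2^{\omega(n)})$, and $2^{\omega(n)}\le2\sqrt n$.

For the second bound, let $R=\{p_1,p_2\}$ and
$K=\{k\le n/2:\gcd(k,p_1p_2)=1\}$. If a partition is divisible by neither prime,
then it has a part $a$ with $p_1\nmid a$ and a part $b$ with $p_2\nmid b$. One of
$a$, $b$, $a+b$ splits the partition and is coprime to $p_1p_2$. This number or
its difference from $n$ lies in $K$.
\end{proof}

\begin{proposition}\label{prop:nine}
If $n$ is an odd multiple of $9$, then
\[
  c(n)\le\frac{5n}{18}+\frac{\phi(n)}6+\omega(n).
\]
\end{proposition}

\begin{proof}
Let $R$ contain all the prime divisors of $n$, and let
\[
  K=\{k<n/2 : k\equiv0,\pm2,\pm4\ (\mathrm{mod}\ 9)\text{ or }\gcd(k,n)=1\}.
\]
One third of the units modulo $n$ are congruent to $\pm1$ modulo $9$, so
$|K|\le5n/18+\phi(n)/6$. Partitions with at most two parts are dealt with as
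before. Consider a partition with at least three parts that is not divisible by
$3$. Choose a part $a$ with $3\nmid a$, and another part $b$. If no element of
$K$ splits the partition, then each of $a$, $b$, $a+b$ is congruent to $\pm1$ or
$\pm3$ modulo $9$. This is impossible when $a\equiv\pm1$.
\end{proof}

If also $5\nmid n$, then \eqref{eq:formula} exceeds $2n/7$. Since $5/18<2/7$, the
formula fails for such $n$ once $\phi(n)/n$ is small enough.

\section{Types covered by irreducible subgroups}

In this section we prove Theorem~\ref{thm:reduction}. We must show that other
subgroups are no more useful than $P_k$ and $F_r$. Instead of listing the
overgroups of particular elements, we count characteristic polynomials, in the
spirit of work of Shalev \cite{Sh} and of Fulman and Guralnick \cite{FG}.

Throughout the section $n$ is sufficiently large, independently of $q$, and
\[
  \ell=\lfloor\log_2n\rfloor+1.
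\]
Call a partition \emph{short} if it has at most $\ell$ parts. Fix a generator
$\delta$ of the cyclic group $\det G$. Let $\cF_\lambda$ be the set of monic
polynomials $f$ of type $\lambda$ whose companion matrix $g_f$ has determinant
$\delta$. For such $f$ the matrix $g_f$ lies in $G$, and it lies in no proper
subgroup of $G$ containing $\SL_n(q)$.

\begin{lemma}\label{lem:count}
If $\lambda$ is short, then $|\cF_\lambda|\ge q^{n-1}/\big((2n)^\ell\,\ell!\big)$.
\end{lemma}

\begin{proof}
For each $a\ge1$ there are at least $q^a/(2a)$ monic irreducible polynomials of
degree $a$ other than $x$. Choose one for each part of $\lambda$ except a largest
part $a_1$. The last factor must then have a prescribed nonzero constant term.

Note that $a_1\ge n/\ell\ge6$. At least $q^{a_1-1}$ elements of $\F_{q^{a_1}}$
have any given nonzero norm, and at most $2q^{a_1/2}\le q^{a_1-1}/2$ elements lie
in proper subfields. So there are at least $q^{a_1-1}/(2a_1)$ choices for the
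last factor. Each product arises at most $\ell!$ times.
\end{proof}

We need three results from the literature. The last two depend on the
classification of finite simple groups. Let $M$ be a maximal subgroup of $G$ not
containing $\SL_n(q)$. Then $M$ contains $Z(G)$, since otherwise $G=MZ(G)$ and
$M\ge[G,G]$.

\begin{itemize}
\item Aschbacher's theorem \cite{As} (see also \cite{KL}) says that $M$ falls
under one of the nine cases in the proof below.
\item In the ninth case the group $\bar M=M/Z(G)$ is almost simple. A theorem of
Liebeck \cite[Theorem~4.2]{Li} says that, for large $n$, either
$|\bar M|<q^{2n+4}$, or the socle of $\bar M$ is $A_{n+1}$ or $A_{n+2}$, or the
socle is $\PSL_d(q)$ with $n=d(d-1)/2$.
\item A finite almost simple group $H$ has at most $|H|^{0.41}$ conjugacy classes
\cite[Theorem~9.1]{FG}.
\end{itemize}

\begin{lemma}\label{lem:maximal}
Let $M$ be as above. There are a set
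$K_M\subset\{1,\dots,\lfloor n/2\rfloor\}$ and a set $R_M$ of prime divisors of
$n$, with $|K_M|+|R_M|\le1$, such that at most
\[
  B=n^\ell q^{\,n-n/(\ell+1)}
\]
monic polynomials $f$ have both of the following properties:
\begin{enumerate}
\item[(a)] $M$ contains a $\GL_n(q)$-conjugate of $g_f$;
\item[(b)] the type of $f$ is short, is split by no element of $K_M$, and is
divisible by no element of $R_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $B\ge q^{0.9n}$. The sets $K_M$ and $R_M$ are empty unless we say
otherwise.

\emph{Case 1: $M$ fixes a subspace of dimension $k$, where $0<k<n$.} Take
$K_M=\{\min(k,n-k)\}$. By Lemma~\ref{lem:types}, no $f$ satisfies (a) and (b).

\emph{Case 2: $M\le\GL_m(q)\wr S_t$, where $n=mt$ and $t\ge2$.} Take
$K_M=\{m\}$. Suppose that $g\in M$ permutes the $t$ summands with cycle lengths
$c_1,\dots,c_s$. Its characteristic polynomial has the form
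$f=\prod_ih_i(x^{c_i})$, where each $h_i$ is monic of degree $m$. If $f$
satisfies (b), then $s\le\ell$ and $s<t$, so
\[
  ms\le\frac{ns}{s+1}\le n-\frac n{\ell+1}.
\]
There are at most $n^\ell$ choices for the cycle lengths, and then $q^{ms}$
choices for the $h_i$.

\emph{Case 3: $M\le F_r.r$, where $r$ is a prime divisor of $n$.} Take
$R_M=\{r\}$. If a conjugate of $g_f$ lies in $F_r$, then (b) fails, by
Lemma~\ref{lem:types}. After an extension of scalars, an element of $F_r.r$
outside $F_r$ cyclically permutes the $r$ eigenspaces of the field $\F_{q^r}$.
Its characteristic polynomial is therefore a polynomial in $x^r$, and there are
at most $q^{n/2}$ of these.

In each remaining case we show that the elements of $M$ have at most $q^{0.9n}$
characteristic polynomials altogether.

\emph{Case 4: $M\le\GL_a(q)\otimes\GL_b(q)$, where $n=ab$ and $a,b\ge2$.} The
characteristic polynomial of a tensor product is determined by those of the
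factors. This gives at most $q^{a+b}\le q^{n/2+2}$ polynomials.

\emph{Case 5: $M\le\F_q^\times\GL_n(q_0)$ for a proper subfield $\F_{q_0}$.}
There are at most $q\cdot q_0^n\le q^{n/2+1}$ polynomials.

\emph{Case 6: $M$ normalizes an absolutely irreducible $r$-group of symplectic
type, where $n=r^m$.} Here
$|M|\le q\,r^{2m}|\Sp_{2m}(r)|\le q\,n^{2m+3}$, and $m\le\log_2n$.

\emph{Case 7: $M$ lies in the image of $\GL_a(q)\wr S_t$ acting on a tensor
power, where $n=a^t$ and $t\ge2$.} The conjugacy class of an element of the
wreath product is determined by a permutation and at most $t$ classes of
$\GL_a(q)$. As $\GL_a(q)$ has at most $q^a$ classes, there are at most
$t!\,q^{at}$ polynomials. Here $a\le\sqrt n$ and $t\le\log_2n$.

\emph{Case 8: $M$ preserves a nondegenerate bilinear or Hermitian form up to
scalars.} If $g\in M$ multiplies the form by $\mu$, then its characteristic
polynomial satisfies $f(x)=x^n\bar f(\mu/x)/\bar f(0)$, where the bar is the
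field automorphism associated with the form. So $f$ is determined by $\mu$, by
$f(0)$, and by the $\lfloor n/2\rfloor$ coefficients following the leading one.
There are at most $q^{n/2+2}$ polynomials.

\emph{Case 9: $\bar M$ is almost simple, and none of the above applies.} If the
socle is $A_{n+1}$ or $A_{n+2}$, then $\bar M$ has $e^{O(\sqrt n)}$ conjugacy
classes. Otherwise Liebeck's theorem gives
$|\bar M|\le\max(q^{2n+4},q^{d^2})\le q^{2.1n}$, where the second term is present
only if $n=d(d-1)/2$. Then $\bar M$ has at most $q^{0.861n}$ classes. Each class
of $\bar M$ accounts for fewer than $q$ characteristic polynomials of elements of
$M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Proposition~\ref{prop:upper} we need only show that $c(n)\le\gamma(G)$. Let
$\cC$ be a normal covering of $G$ of least size, chosen to consist of maximal
subgroups. Then $|\cC|\le c(n)\le n$. Let $K$ and $R$ be the unions of the sets
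$K_M$ and $R_M$ over those $M\in\cC$ that do not contain $\SL_n(q)$. Since
$|K|+|R|\le|\cC|$, it is enough to prove that $(K,R)$ is a covering pair.

Suppose that some partition is split by no element of $K$ and divisible by no
element of $R$. For each $r\in R$ mark one part not divisible by $r$, and then
merge all the unmarked parts. The resulting partition $\lambda$ has the same two
properties, and it has at most $|R|+1\le\ell$ parts.

For every $f\in\cF_\lambda$, some $M\in\cC$ contains a conjugate of $g_f$, and
this $M$ does not contain $\SL_n(q)$. Lemmas~\ref{lem:count} and
\ref{lem:maximal} give
\[
  \frac{q^{n-1}}{(2n)^\ell\,\ell!}\le|\cF_\lambda|\le nB.
\]
Hence $2^{n/(\ell+1)-1}\le q^{n/(\ell+1)-1}\le\exp(O(\log^2n))$, which is false
for large $n$.
\end{proof}

\section{Exact lower bounds}

From now on the problem is combinatorial. The next lemma is the analogue for
covering pairs of the basic observation of \cite{EM}.

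\begin{lemma}\label{lem:translation}
Let $(K,R)$ be a covering pair, and let $X$ be the complement of $K\cup(-K)$ in
$\Zmod n$. Then $X$ is coprime-sum-free, $X$ contains no unit, and
$|K|\ge(n-|X|)/2$.
\end{lemma}

\begin{proof}
Note that $X=-X$ and $0\in X$. Suppose that $x,y,x+y\in X$ and
$\gcd(x,y,n)=1$. The representatives of $x$, $y$, $-x-y$ in $[0,n-1]$ have sum
$n$ or $2n$. In the second case they are all nonzero, and after negating the
three residues the sum becomes $n$. Discarding any zero, we obtain a partition of
$n$ that is divisible by no prime. Every integer that splits it is congruent to
$0$, $\pm x$, $\pm y$ or $\pm(x+y)$, and so does not lie in $K$. This is a
contradiction. Taking $x=0$ shows that $X$ contains no unit, and the bound on
$|K|$ is clear.
\end{proof}

\subsection*{Even dimensions}

We use the following result for multiples of $6$.

\begin{proposition}[{\cite[Proposition~5.4]{EM}}]\label{prop:EM}
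For every $n$, a coprime-sum-free subset of $\Zmod n$ has at most $2n/3$
elements.
\end{proposition}

For other even $n$ we adapt the familiar proof that a sum-free set fills at most
half of a group, in which the set is translated by one of its own elements. The
difficulty is to choose an element that has a common factor with few of the
others.

We first record an estimate. For every real $y\ge5$,
\begin{equation}\label{eq:tail}
  \sum_{\substack{m\ge y\\ \gcd(m,6)=1}}\frac1{m^2}\le\frac1{2y}.
\end{equation}
It suffices to check this when $y$ is an integer coprime to $6$. For $y=5$ the
sum is $\pi^2/9-1<1/10$. For $y\ge7$, the two terms with $y\le m<y+6$ contribute
at most
\[
  \frac1{y^2}+\frac1{(y+2)^2}\le\frac3{y(y+6)}=\frac1{2y}-\frac1{2(y+6)},
\]
because $y^3-4y^2-16y-24>0$. These bounds telescope to give \eqref{eq:tail}.

\begin{lemma}\label{lem:pivot}
Let $n$ be even, with least odd prime divisor $p\ge5$. Let $Y$ be a nonempty set
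of odd residues modulo $n$. Then there is some $z\in Y$ such that
$\gcd(x,z,n)>1$ for at most $n/(2p)$ elements $x\in Y$.
\end{lemma}

\begin{proof}
In this proof $r$ ranges over the odd prime divisors of $n$. Put
\[
  h(x)=\sum_{r\mid x}\frac1r,
\]
and let $h_r(x)$ be the same sum with the prime $r$ left out. Choose $z\in Y$ so
that $t=h(z)$ is as small as possible.

Let $x$ be a uniformly random odd residue. The events $r\mid x$ are independent
and have probability $1/r$. By \eqref{eq:tail} we have
$\E h_r(x)\le\E h(x)\le1/(2p)$. Since $h\ge t$ on $Y$, the probability that
$x\in Y$ and $\gcd(x,z,n)>1$ is at most
\[
  \Delta=\sum_{r\mid z}\frac1r\,\Prob\br{h_r(x)\ge t-\frac1r}.
\]
We must show that $\Delta\le1/p$. Clearly $\Delta\le t$, so we may assume that
$t>1/p$. Let $s$ be the least of the primes $r$ dividing $z$, and put $a=1/s$ and
$u=t-a$. Then $a\le1/p$ and $u>0$.

\emph{Case 1: $u\ge a$.} For every $r\mid z$ we have $t-1/r\ge u\ge t/2$. By
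Markov's inequality, each probability in the definition of $\Delta$ is at most
$1/(pt)$. Hence $\Delta\le1/p$.

\emph{Case 2: $u<a$.} If $r\mid z$ and $r\ne s$, then $t-1/r\ge a$. By Markov's
inequality, these primes together contribute at most $u/(2pa)$ to $\Delta$.

For the prime $s$ we bound $\Prob(h_s(x)<u)$ from below. Note that $s<1/u$. Let
$j$ be the number of primes $r\ne s$ with $r\le1/u$. Together with $s$ they are
$j+1$ distinct odd numbers in $[p,1/u]$, so $p+2j\le1/u$. The probability that
none of these $j$ primes divides $x$ is at least
\[
  \prod_{i=0}^{j-1}\br{1-\frac1{p+2i}}
  \ge\prod_{i=0}^{j-1}\frac{p+2i}{p+2i+2}
  =\frac p{p+2j}\ge pu.
\]
By \eqref{eq:tail}, the contribution to $h_s(x)$ of the primes $r>1/u$ has mean
at most $u/2$. It is therefore less than $u$ with probability at least $1/2$. By
independence, $\Prob(h_s(x)<u)\ge pu/2$.

Write $A=pa$ and $U=pu$, so that $0<U<A\le1$. Combining the two estimates,
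\[
  p\Delta\le A\br{1-\frac U2}+\frac U{2A}
  =A+\frac UA\cdot\frac{1-A^2}2
  \le A+\frac{1-A^2}2
  =1-\frac{(1-A)^2}2\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Consider the set of residues divisible by $2$ or by $p$. It has the stated size.
If it contains $x$, $y$ and $x+y$, then two of these are divisible by the same
one of the two primes, and hence all three are. So the set is coprime-sum-free.

Now let $X$ be any coprime-sum-free set. If $p=3$ then the upper bound is
Proposition~\ref{prop:EM}, so assume $p\ge5$. Let $Y$ be the set of odd elements
of $X$. If $Y$ is empty then $|X|\le n/2$. Otherwise take $z$ as in
Lemma~\ref{lem:pivot}. The sums $x+z$ with $x\in Y$ and $\gcd(x,z,n)=1$ are
distinct even residues outside $X$, and there are at least $|Y|-n/(2p)$ of them.
Thus
\[
  |X|\le|Y|+\frac n2-\br{|Y|-\frac n{2p}}=\frac n2\br{1+\frac1p}.\qedhere
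\]
\end{proof}

\subsection*{Odd dimensions}

Here we use the absence of units. As in \cite{EM}, we average over triples for
which coprimality is automatic, because two of the entries differ by a unit.

\begin{proposition}\label{prop:odd}
Let $n$ be odd, with prime divisors $p_1<\dots<p_t$, where $t\ge2$. Assume
\eqref{eq:condition}. If $X\subset\Zmod n$ is coprime-sum-free and contains no
unit, then
\[
  |X|\le n-n\br{1-\frac1{p_1}}\br{1-\frac1{p_2}}.
\]
\end{proposition}

\begin{proof}
If $t=2$ then the right-hand side is the number of nonunits, so assume $t\ge3$.
Let $m=p_3\cdots p_t$ and $N=p_1p_2m$. For $a\in\Zmod N$, let $f(a)$ be the
proportion of the lifts of $a$ to $\Zmod n$ that lie in $X$. By lifting $a$ and
$b$ independently at random, we see that
\begin{equation}\label{eq:triple}
  f(a+b)\le(1-f(a))+(1-f(b))\qquad\text{whenever }\gcd(a,b,N)=1.
\end{equation}

Identify $\Zmod N$ with $\Zmod{p_1}\times\Zmod{p_2}\times\Zmod m$, and let
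\begin{align*}
  W&=\{(i,j,w): i\ne0,\ j\ne0,\ w\text{ is not a unit}\},\\
  W_1&=\{(0,j,v): j\ne0\},\\
  W_2&=\{(i,0,v): i\ne0\}.
\end{align*}
For $(i,j,w)\in W$ and a unit $e\in\Zmod m$, put
\[
  a=\br{0,\,j,\,\frac{w+e}2}\in W_1,\qquad
  b=\br{i,\,0,\,\frac{w-e}2}\in W_2.
\]
Then $a+b=(i,j,w)$ and $\gcd(a,b,N)=1$. Average \eqref{eq:triple} over $e$ and
sum it over $W$.

Let $S$ be the left-hand side of \eqref{eq:condition}. A given element
$(0,j,v)\in W_1$ occurs as $a$ for $p_1-1$ values of $i$, and for those units $e$
such that $2v-e$ is not a unit. For each prime $r\mid m$, at most a proportion
$1/(r-1)$ of the units are congruent to $2v$ modulo $r$. So the element occurs
with total weight at most $(p_1-1)S\le1$. In the same way, each element of $W_2$
occurs with total weight at most $(p_2-1)S\le1$. Therefore
\[
  \sum_Wf\le\sum_{W_1\cup W_2}(1-f).
\]
The function $f$ vanishes on units, and every nonunit outside
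$W\cup W_1\cup W_2$ is divisible by $p_1p_2$. It follows that the sum of $f$ over
$\Zmod N$ is at most the number of residues modulo $N$ divisible by $p_1$ or
$p_2$. This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\frac n2(1-1/p_1)(1-1/p_2)$, which is an integer. By
Theorem~\ref{thm:reduction} and Proposition~\ref{prop:BM}, it remains to show
that every covering pair satisfies $|K|+|R|\ge L+2$.

Apply Lemma~\ref{lem:translation}, followed by Theorem~\ref{thm:additive} if $n$
is even and by Proposition~\ref{prop:odd} if $n$ is odd. This gives $|K|\ge L$,
so we are done if $|R|\ge2$. The partition $(n)$ shows that $R$ is nonempty.
Finally suppose that $R=\{r\}$. The partitions $(k,n-k)$ show that $K$ contains
every $k\le n/2$ not divisible by $r$. Hence $|K|\ge\frac n2(1-1/r)>L$, and so
$|K|+|R|\ge L+2$ again.
\end{proof}

\section{An approximate lower bound}

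When $n$ has no small prime divisor, a coprime-sum-free set is almost sum-free.
Eberhard and Mellon deduced the following statement from a theorem of Green and
Ruzsa \cite{GR}.

\begin{lemma}[{\cite[Corollary~5.2]{EM}}]\label{lem:GR}
Let $p_1$ be the least prime divisor of $n$, and let $Y\subset\Zmod n$. If there
are at most $\epsilon n^2$ pairs $(x,y)$ with $x,y,x+y\in Y$, then
$|Y|\le n/3+O(n/p_1+\epsilon^{1/3}n)$.
\end{lemma}

We need a version of this relative to the set of nonunits. We obtain it by
smoothing over a Bohr set, a device due to Green \cite{Gr}.

\begin{proposition}\label{prop:relative}
Let $X\subset\Zmod n$ be coprime-sum-free and contain no unit. Then
$|X|\le(n-\phi(n))/3+o(n)$ as the least prime divisor $p_1$ of $n$ tends to
infinity.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$, and assume that $p_1$ is large in terms of $\eta$. For a
real function $F$ on $\Zmod n$, write
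\[
  \hat F(\xi)=\E_xF(x)e^{-2\pi ix\xi/n},\qquad
  \Lambda(F)=\E_{x,y}F(x)F(y)F(x+y)=\sum_\xi|\hat F(\xi)|^2\hat F(\xi).
\]
Let $F$ be the indicator function of $X$. Then
$\Lambda(F)\le\sum_{r\mid n}r^{-2}\le\eta$, the sum being over primes.

By Parseval's identity, the set $\Gamma=\{\xi:|\hat F(\xi)|\ge\eta\}$ has at most
$\eta^{-2}$ elements. By the pigeonhole principle, the set
\[
  D=\{b:|e^{2\pi ib\xi/n}-1|\le\eta\text{ for all }\xi\in\Gamma\}
\]
has at least $\beta n$ elements, where $\beta>0$ depends only on $\eta$. Define
\[
  F'(x)=\E_{b,b'\in D}F(x+b-b'),\qquad
  \mu(\xi)=|\E_{b\in D}e^{2\pi ib\xi/n}|^2.
\]
Then $\widehat{F'}=\mu\hat F$. Moreover $0\le\mu\le1$, we have $\mu\ge1-2\eta$ on
$\Gamma$, and $\sum_\xi\mu(\xi)=n/|D|\le1/\beta$. Treating $\Gamma$ and its
complement separately,
\[
  |\Lambda(F')-\Lambda(F)|\le\sum_\xi|\hat F(\xi)|^3\br{1-\mu(\xi)^3}
  \le6\eta+\eta.
\]
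So $\Lambda(F')\le8\eta$.

Let $H$ be the indicator function of the nonunits, and let
$\nu=\hat H(0)=1-\phi(n)/n$. If $\xi$ has order $d>1$, then the evaluation of
Ramanujan sums gives $|\hat H(\xi)|\le1/\phi(d)\le1/(p_1-1)$. Since $F\le H$,
Fourier inversion shows that
\[
  F'(x)\le\sum_\xi\mu(\xi)|\hat H(\xi)|\le\nu+\frac1{\beta(p_1-1)}\le\nu+\eta
  \qquad\text{for all }x.
\]

Let $Y=\{x:F'(x)\ge\eta^{1/4}\}$. There are at most $8\eta^{1/4}n^2$ pairs with
$x,y,x+y\in Y$, so Lemma~\ref{lem:GR} gives $|Y|/n\le1/3+O(\eta^{1/12})$. Hence
\[
  \frac{|X|}n=\E_xF'(x)\le\eta^{1/4}+(\nu+\eta)\frac{|Y|}n
  \le\frac\nu3+O(\eta^{1/12}).
\]
As $\eta$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
The upper bound follows from Propositions~\ref{prop:upper} and \ref{prop:BM}. By
Theorem~\ref{thm:reduction}, Lemma~\ref{lem:translation} and
Proposition~\ref{prop:relative},
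\[
  \gamma(G)=c(n)\ge\frac n2-\frac{n-\phi(n)}6-o(n)
  =\frac n3+\frac{\phi(n)}6-o(n).\qedhere
\]
\end{proof}

\section{Limits}

We close with two consequences. Both use the fact that, for any fixed $y$, the
ratios $\phi(n)/n$ for integers $n$ with no prime divisor below $y$ are dense in
$[0,1]$. This holds because the sum of the reciprocals of the primes diverges.

\begin{corollary}
For each $n$ choose a prime power $q_n$ and a group $G_n$ with
$\SL_n(q_n)\le G_n\le\GL_n(q_n)$.
\begin{enumerate}
\item The limit points of $\gamma(G_n)/n$ along the even integers are exactly
$1/4$ and the numbers $\frac14(1-\frac1p)$ with $p$ an odd prime.
\item Every number in $[1/3,1/2]$ is a limit point along the odd integers.
\item We have $\liminf\gamma(G_n)/n=1/6$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $n$ is a power of $2$, then every covering pair has $R=\{2\}$, and the
smallest possible $K$ is the set of odd $k\le n/2$. So $c(n)=n/4+1$. Together
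with Theorems~\ref{thm:main} and \ref{thm:reduction}, this proves (1). Part (2)
follows from Theorem~\ref{thm:rough}. For (3), Lemma~\ref{lem:translation} and
Proposition~\ref{prop:EM} give $c(n)\ge n/6$ for all $n$, and $1/6$ is a limit
point by (1).
\end{proof}

Following \cite{BM}, let $\kappa(G)$ be the largest size of a set of conjugacy
classes such that any two elements from different classes generate $G$. Clearly
$\kappa(G)\le\gamma(G)$.

\begin{proposition}\label{prop:kappa}
If $n$ is even, then $\kappa(G)\le n/8+\phi(n)/4+\omega(n)+1$. Consequently
$\gamma(G)/\kappa(G)\ge2-o(1)$ along a suitable sequence of even $n$.
\end{proposition}

\begin{proof}
Consider the types of the classes in such a set. By Lemma~\ref{lem:types}, no two
of them are split by the same $k\in[1,n/2]$, and no two are divisible by the same
prime. So at most $\omega(n)$ of them are divisible by a prime, and at most
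$\phi(n)/2$ are split by an integer coprime to $n$.

Any other type has an odd part $a$, and some prime $r$ divides $\gcd(a,n)$. It
also has a part $b$ with $r\nmid b$. One of $b$ and $a+b$ is odd and not
divisible by $r$. So the type is split by two different odd nonunits in
$[1,n/2]$. There are at most $(n/2-\phi(n)+1)/2$ such nonunits, and the bound
follows.

Now let $n$ run through even integers for which $\phi(n)/n\to0$ and the least odd
prime divisor tends to infinity. Then $\kappa(G)\le(1/8+o(1))n$, while
$\gamma(G)=(1/4+o(1))n$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
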